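\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\AA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ff}{\mathcal F}
\newcommand{\Ahat}{\widehat{\AA}}
\newcommand{\Bhat}{\widehat{\BB}}
\newcommand{\That}{\widehat T}
\newcommand{\tauhat}{\widehat\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\operatorname{cov}}

\title{A short proof of the minimax rate in functional regression\\ for exponential families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dou, Pollard and Zhou determined the minimax rate for the slope function in exponential family regression on a Gaussian process. This paper gives an elementary proof of their result. By Stein's identity, the slope is a scalar multiple of the least squares slope. One pass of stochastic gradient descent estimates the least squares slope, and its risk is controlled by a scalar recursion in each eigendirection. The multiple is found from a convex problem in two variables. The proof needs no perturbation theory, likelihood expansion or change of measure. It gives the rate in mean square, and it dispenses with the spacing condition on the eigenvalues and with the condition linking the smoothness of the slope to their decay.
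\end{abstract}

\section{Introduction}\label{intro}

Regression of a scalar response on a random curve is a basic problem of functional data analysis; see \citet{RS}. For the linear model, \citet{HH} found the best rate at which the slope function can be estimated. \citet{DPZ} showed that the same rate is optimal when the curve is Gaussian and the response follows an exponential family.

Their estimator maximizes a likelihood over a growing number of estimated principal components. Its analysis requires an expansion of the maximum likelihood estimator in growing dimension, a change of measure to remove the truncation bias, and delicate perturbation bounds for eigenprojections. These take eleven lemmas and a supplement. In this paper we reach the same rate with a different estimator, for which three short lemmas suffice.

The data are independent copies $(y_1,\XX_1),\ldots,(y_n,\XX_n)$ of a pair in which $\XX_i$ is a Gaussian element of $L^2[0,1]$, with mean $\mu$ and covariance operator $K$. Given $\XX_i$, the response $y_i$ has the distribution $Q_{\lambda_i}$ from a known one-parameter exponential family, where
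\begin{equation}\label{model}
\lambda_i=a+\langle\XX_i,\BB\rangle .
\end{equation}
Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and norm of $L^2[0,1]$. All four components of $f=(K,a,\mu,\BB)$ are unknown. We write $\PP_{n,f}$, or just $\PP$, for both probability and expectation under $f$.

The parameter ranges over a set $\ff=\ff(R,\alpha,\beta)$, given in Definition~\ref{ffdef}, on which the eigenvalues of $K$ are of order $k^{-\alpha}$ and the coefficients of $\BB$ are at most $Rk^{-\beta}$ in size. This set contains the one used by \citet{DPZ}. With
\[
\rho_n:=n^{(1-2\beta)/(\alpha+2\beta)},
\]
we prove the following two theorems.

\begin{theorem}[Minimax upper bound]\label{upper}
Let the conditions of Section~\ref{conditions} hold. For some finite constant $C$, the estimator $\Bhat_n$ of Section~\ref{method} satisfies
\[
\sup_{f\in\ff}\PP_{n,f}\|\Bhat_n-\BB\|^2\le C\rho_n\qquad\text{for all large $n$.}
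\]
In particular, for each $\eps>0$ and all large $n$,
\[
\sup_{f\in\ff}\PP_{n,f}\bigl\{\|\Bhat_n-\BB\|^2>(2C/\eps)\rho_n\bigr\}<\eps .
\]
\end{theorem}

\begin{theorem}[Minimax lower bound]\label{lower}
Let the conditions of Section~\ref{conditions} hold. Fix any $K$ that satisfies \textup{(K)}, and let $\ff_K$ consist of the members of $\ff$ with this covariance and with $a=0$, $\mu=0$. Then every sequence of estimators $\Bhat_n$ satisfies
\[
\liminf_{n\to\infty}\rho_n^{-1}\sup_{f\in\ff_K}\PP_{n,f}\|\Bhat_n-\BB\|^2>0 .
\]
\end{theorem}

These statements contain Theorems 1 and 2 of \citet{DPZ}. Their upper bound is in probability, whereas both bounds here concern the same mean square risk. Our proof says nothing about their particular estimator.

Generalized functional linear models were studied earlier by \citet{MS} and \citet{CS}, and later, through roughness penalties, by \citet{SC}. Our argument draws on two other lines of work.

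The first starts from the fact that, for Gaussian regressors, least squares recovers the coefficients of a nonlinear single-index model up to a scalar \citep{Br,LD}. In finite dimensions, \citet{EBD} estimate this scalar and rescale the least squares estimator, and \citet{CLM} recover the mean and variance of the linear predictor by inverting a map of moments. For functional regressors, \citet{BMS} use the proportionality to estimate the direction of the slope by penalized least squares. They leave the scalar undetermined, since their link is unknown.

The second is stochastic gradient descent in a Hilbert space, with a constant step chosen according to the sample size \citep{YP}. For the functional linear model, \citet{GGS} showed that its estimation rates keep improving with the smoothness of the slope. Recursions for the second moments along eigendirections are used by \citet{VPF}.

What we add is the combination of these ideas, with a direct risk bound for the recursion and a convexity argument for the scalar. No result of the papers above is used in the proofs. The lower bound follows Assouad's method \citep{Yu}, as it does in \citet{DPZ}, and is included for completeness.

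Section~\ref{conditions} lists the assumptions and Section~\ref{method} defines the estimator. Theorems~\ref{upper} and~\ref{lower} are proved in Sections~\ref{upperproof} and~\ref{lowerproof}, and the three lemmas in Section~\ref{lemmaproofs}.

\section{Regularity conditions}\label{conditions}

The exponential family has densities
\[
dQ_\lambda/dQ_0=\exp\bigl(\lambda y-\psi(\lambda)\bigr),\qquad\lambda\in\RR,
\]
so that the mean and variance of $Q_\lambda$ are $\dot\psi(\lambda)$ and $\ddot\psi(\lambda)$. As usual, we exclude the trivial case where $Q_0$ is a point mass, and so $\ddot\psi>0$ everywhere. We make one assumption on the family.

\begin{itemize}
\item[($\Psi$)] There is a constant $L\ge1$ such that $|\dddot\psi(\lambda)|\le L\ddot\psi(\lambda)$ for all $\lambda$.
\end{itemize}

\begin{definition}\label{ffdef}
Let $\alpha>1$, $\beta>1/2$ and $R>1$. The set $\ff=\ff(R,\alpha,\beta)$ consists of those $f=(K,a,\mu,\BB)$ with $|a|\le R$ and $\|\mu\|\le R$ for which, for some orthonormal sequence $\phi_1,\phi_2,\ldots$,
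\begin{itemize}
\item[\textup{(K)}] $K=\sum_k\theta_k\,\phi_k\otimes\phi_k$ with $R^{-1}k^{-\alpha}\le\theta_k\le Rk^{-\alpha}$;
\item[\textup{(B)}] $\BB=\sum_kb_k\phi_k$ with $|b_k|\le Rk^{-\beta}$.
\end{itemize}
\end{definition}

\begin{remark}
\citet{DPZ} assume that $|\dddot\psi(\lambda+h)|\le\ddot\psi(\lambda)G(|h|)$ for an increasing function $G$, which gives ($\Psi$) at $h=0$. They also assume a growth bound on $\ddot\psi$, that $\beta>(\alpha+3)/2$, and that
\[
Rk^{-\alpha}\ge\theta_k\ge\theta_{k+1}+(\alpha/R)k^{-\alpha-1}.
\]
Summing these gaps from $k$ to infinity gives the lower bound in (K). Their parameter set is therefore a subset of $\ff$, and it contains $\ff_K$ for each covariance $K$ that it admits. They suspected that the spacing condition was only an artifact of their proof, and Theorem~\ref{upper} confirms this.
\end{remark}

From now on, $C$ denotes a finite constant that may change from line to line. Both $C$ and the meaning of ``large $n$'' depend only on $R$, $\alpha$, $\beta$ and $\psi$.

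We record two consequences of the assumptions. First, ($\Psi$) says that $\log\ddot\psi$ is $L$-Lipschitz. Integration then gives
\begin{equation}\label{growth}
|\psi(\lambda)|+|\dot\psi(\lambda)|+\ddot\psi(\lambda)+|\dddot\psi(\lambda)|\le Ce^{L|\lambda|}.
\end{equation}
Second, $\lambda_i$ is normal with mean and standard deviation
\[
u:=a+\langle\mu,\BB\rangle,\qquad s:=\|K^{1/2}\BB\| .
\]
Put $v:=(u,s)$. Since $\|\BB\|\le S:=R(\sum_kk^{-2\beta})^{1/2}$, we have $|v|\le R(1+2S)$ throughout $\ff$. Hence $\PP e^{4L|\lambda_i|}\le C$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{moment}
\PP\bigl(z^2e^{2L|\lambda_i|}\bigr)\le C\,\PP z^2\qquad\text{for every centered normal variable $z$,}
\end{equation}
whatever the dependence between $z$ and $\lambda_i$.

\section{Methodology}\label{method}

Let $\eta$ be standard normal, and define two known functions of $w=(w_1,w_2)\in\RR^2$:
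\[
\Phi(w):=\PP\,\psi(w_1+w_2\eta),\qquad c(w):=\PP\,\ddot\psi(w_1+w_2\eta).
\]
Lemma~\ref{stein} will show that the least squares slope of $y_i$ on $\XX_i$ is
\[
\AA:=c(v)\BB=\sum_kA_k\phi_k,\qquad A_k:=c(v)b_k .
\]
We estimate $\AA$ first and the factor $c(v)$ second.

To remove the unknown means, take differences in pairs. With $N:=\lfloor n/4\rfloor$, let
\[
Y_t:=\frac{y_{2t}-y_{2t-1}}{\sqrt2},\qquad\ZZ_t:=\frac{\XX_{2t}-\XX_{2t-1}}{\sqrt2},\qquad t=1,\ldots,2N .
\]
The pairs $(Y_t,\ZZ_t)$ are independent and identically distributed. Each $\ZZ_t$ is centered Gaussian with covariance $K$, so $z_{t,k}:=\langle\ZZ_t,\phi_k\rangle$ is $N(0,\theta_k)$. Set
\begin{equation}\label{tuning}
m:=N^{1/(\alpha+2\beta)},\qquad\gamma:=m^{-2\beta},\qquad\text{so that}\quad N\gamma=m^\alpha,\quad\gamma m\asymp\rho_n .
\end{equation}
Starting at $\AA_0:=0$, run through the first $N$ pairs:
\begin{equation}\label{sgd}
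\AA_t:=\AA_{t-1}+\gamma\bigl(Y_t-\langle\ZZ_t,\AA_{t-1}\rangle\bigr)\ZZ_t,\qquad\Ahat:=\AA_N .
\end{equation}

The factor $c(v)$ is determined by $\nabla\Phi(v)$, which we estimate by
\[
\That:=(\bar y,\tauhat),\qquad\bar y:=\frac1n\sum_{i\le n}y_i,\qquad\tauhat:=\Bigl(\frac1N\sum_{N<t\le2N}\langle\ZZ_t,\Ahat\rangle^2\Bigr)^{1/2}.
\]
Let $V$ be the closed disc in $\RR^2$ with center $0$ and radius $R(1+2S)+1$. For $T\in\RR^2$, define
\[
w(T):=\operatorname*{arg\,max}_{w\in V}\{T\cdot w-\Phi(w)\},\qquad h(T):=1/c(w(T)).
\]
Our estimator of the slope is
\begin{equation}\label{estimator}
\Bhat_n:=h(\That)\,\Ahat .
\end{equation}

\section{Proof of Theorem \ref{upper}}\label{upperproof}

\subsection{Technical lemmas}

The first lemma reduces the problem to linear regression and the estimation of two numbers. Its identities depend on the normality of $\XX_i$.

\begin{lemma}\label{stein}
Let $\tau:=\|K^{1/2}\AA\|$. For every $f\in\ff$ and all $t$ and $k$,
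\begin{itemize}
\item[\textup{(i)}] $\nabla\Phi(v)=(\PP y_1,\tau)$ and $\PP Y_tz_{t,k}=\theta_kA_k$;
\item[\textup{(ii)}] $|A_k|\le Ck^{-\beta}$, $\PP y_1^2\le C$ and $\PP Y_t^2z_{t,k}^2\le C\theta_k$.
\end{itemize}
\end{lemma}

The second lemma solves the linear problem.

\begin{lemma}\label{linear}
For all large $n$, $\sup_{f\in\ff}\PP\|\Ahat-\AA\|^2\le C\rho_n$.
\end{lemma}

The third shows that the factor $c(v)$ depends stably on $\nabla\Phi(v)$.

\begin{lemma}\label{scale}
The function $\Phi$ is strictly convex, and $w(\nabla\Phi(v))=v$ for each $v\in V$. The maps $T\mapsto w(T)$ and $T\mapsto h(T)$ are well defined, bounded and Lipschitz on $\RR^2$.
\end{lemma}

\subsection{The risk bound}

Let $n$ be large, and write $T:=\nabla\Phi(v)=(\PP y_1,\tau)$.

\subsubsection*{Step 1}
We show that $\That$ is as accurate as $\Ahat$. Given $\Ahat$, the variables $\langle\ZZ_t,\Ahat\rangle$ with $t>N$ are independent $N(0,\|K^{1/2}\Ahat\|^2)$. Thus $\tauhat-\tau$ is distributed like
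\[
\bigl(\|K^{1/2}\Ahat\|-\|K^{1/2}\AA\|\bigr)W+\tau(W-1),
\]
where $W\ge0$ is independent of $\Ahat$ and $NW^2\sim\chi_N^2$. We have $\PP W^2=1$ and $\PP(W-1)^2\le\PP(W^2-1)^2=2/N$, and the operator norm of $K$ is at most $R$. Therefore
\[
\PP(\tauhat-\tau)^2\le2R\,\PP\|\Ahat-\AA\|^2+4\tau^2/N .
\]
By Lemma~\ref{stein}(ii), $\tau\le C$ and $\bar y$ has variance at most $C/n$. Since $1/n\le\rho_n$, Lemma~\ref{linear} gives
\begin{equation}\label{That}
\PP|\That-T|^2\le C\rho_n .
\end{equation}

\subsubsection*{Step 2}
By Lemma~\ref{scale}, $h(T)=1/c(v)$, so $\BB=h(T)\AA$ and
\[
\Bhat_n-\BB=h(\That)(\Ahat-\AA)+\bigl(h(\That)-h(T)\bigr)\AA .
\]
As $h$ is bounded and Lipschitz and $\|\AA\|\le C$,
\[
\PP\|\Bhat_n-\BB\|^2\le C\,\PP\|\Ahat-\AA\|^2+C\,\PP|\That-T|^2\le C\rho_n
\]
uniformly over $\ff$. Markov's inequality gives the second assertion of the theorem.\qed

\begin{remark}
The estimator uses $R$ only through the disc $V$, and the bound in probability does not need it. Maximize $\That\cdot w-\Phi(w)$ over all of $\RR^2$ instead, and estimate $\BB$ by $0$ if there is no maximizer. When $|w(\That)-v|<1$, the point $w(\That)$ is interior to $V$, so by strict convexity of $\Phi$ the new estimator equals $\Bhat_n$. By Lemma~\ref{scale} and \eqref{That}, this fails with probability at most $C\rho_n$. The second assertion of Theorem~\ref{upper} thus also holds for an estimator tuned by $\alpha$ and $\beta$ alone.
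\end{remark}

\section{Proof of Theorem \ref{lower}}\label{lowerproof}

Let $q:=\lceil n^{1/(\alpha+2\beta)}\rceil$, $J:=\{q+1,\ldots,2q\}$ and $b:=(2q)^{-\beta}$. For each $\sigma\in\{-1,1\}^J$, the slope
\[
\BB_\sigma:=b\sum_{k\in J}\sigma_k\phi_k
\]
defines a member of $\ff_K$. Let $p_\sigma$ be the density of the sample under this member, relative to its law $\nu$ when $\BB=0$.

Suppose $\sigma$ and $\sigma'$ differ only in coordinate $k$. Put $\lambda:=\langle\XX_1,\BB_\sigma\rangle$ and $\lambda':=\langle\XX_1,\BB_{\sigma'}\rangle$, so that $\lambda-\lambda'\sim N(0,4b^2\theta_k)$. The Hellinger affinity of $Q_\lambda$ and $Q_{\lambda'}$ is $e^{-\Delta}$, where, by Taylor's theorem and \eqref{growth},
\[
\Delta:=\frac{\psi(\lambda)+\psi(\lambda')}2-\psi\Bigl(\frac{\lambda+\lambda'}2\Bigr)\le C(\lambda-\lambda')^2\bigl(e^{L|\lambda|}+e^{L|\lambda'|}\bigr).
\]
By \eqref{moment}, $\PP\Delta\le Cb^2\theta_k\le C_1/n$ for a constant $C_1$. Jensen's inequality gives
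\[
\int\sqrt{p_\sigma p_{\sigma'}}\,d\nu=\bigl(\PP e^{-\Delta}\bigr)^n\ge e^{-C_1}.
\]

Given an estimator, write $\widehat b_k:=\langle\Bhat_n,\phi_k\rangle$ and $r_k(\sigma):=\int(\widehat b_k-b\sigma_k)^2p_\sigma\,d\nu$. Integrate the inequality $2b\le|\widehat b_k-b\sigma_k|+|\widehat b_k-b\sigma'_k|$ against $\sqrt{p_\sigma p_{\sigma'}}\,d\nu$. By Cauchy--Schwarz,
\[
2be^{-C_1}\le\sqrt{r_k(\sigma)}+\sqrt{r_k(\sigma')},\qquad\text{so}\qquad r_k(\sigma)+r_k(\sigma')\ge2b^2e^{-2C_1}.
\]
Averaging over $\sigma$ and summing over $k$, we obtain
\[
\sup_{f\in\ff_K}\PP_{n,f}\|\Bhat_n-\BB\|^2\ge2^{-q}\sum_\sigma\sum_{k\in J}r_k(\sigma)\ge qb^2e^{-2C_1}.
\]
The theorem follows because $qb^2\asymp\rho_n$.\qed

\section{Proofs of technical lemmas}\label{lemmaproofs}

The bound \eqref{growth} justifies the integration by parts and the differentiation under expectations below. In particular, $\Phi$ is twice and $c$ is once continuously differentiable.

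\subsection{Proof of Lemma \ref{stein}}

Integration by parts gives Stein's identity,
\[
\PP\,\eta\,\dot\psi(u+s\eta)=s\,c(v).
\]
The left side is $\partial_2\Phi(v)$ and the right side is $\tau$. Also $\partial_1\Phi(v)=\PP\dot\psi(\lambda_1)=\PP y_1$.

Next let $x:=\langle\XX_1-\mu,\phi_k\rangle$. By the definition of the differences,
\[
\PP Y_tz_{t,k}=\cov(y_1,x)=\PP\,x\,\dot\psi(\lambda_1).
\]
If $s=0$, then $\BB=0$, and both this quantity and $A_k$ vanish. Otherwise take $\eta=(\lambda_1-u)/s$. The pair $(x,\eta)$ is centered normal with covariance $\theta_kb_k/s$, so $\PP(x\mid\eta)=\theta_kb_k\eta/s$. Stein's identity gives $\PP\,x\,\dot\psi(\lambda_1)=\theta_kb_kc(v)$, which completes (i).

The bound on $A_k$ follows from (B), since $c$ is bounded on $V$. By \eqref{growth},
\[
\PP(y_i^2\mid\XX_1,\ldots,\XX_n)=\ddot\psi(\lambda_i)+\dot\psi(\lambda_i)^2\le Ce^{2L|\lambda_i|}.
\]
Hence $\PP y_1^2\le C$. The last bound follows from $Y_t^2\le y_{2t}^2+y_{2t-1}^2$ and \eqref{moment} with $z=z_{t,k}$.\qed

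\subsection{Proof of Lemma \ref{linear}}

Write $d_{t,k}:=\langle\AA_t-\AA,\phi_k\rangle$. Almost surely, $\AA_t-\AA$ lies in the closed span of the $\phi_k$, so $\|\AA_t-\AA\|^2=\sum_kd_{t,k}^2$. In coordinates, \eqref{sgd} reads
\[
d_{t,k}=d_{t-1,k}+\gamma\xi_tz_{t,k},\qquad\xi_t:=Y_t-\langle\ZZ_t,\AA_{t-1}\rangle .
\]
Let $\PP_{t-1}$ denote expectation given the first $t-1$ pairs $(Y_j,\ZZ_j)$. Lemma~\ref{stein} gives
\begin{align}
\PP_{t-1}\,\xi_tz_{t,k}&=\theta_kA_k-\theta_k\langle\AA_{t-1},\phi_k\rangle=-\theta_kd_{t-1,k},\label{first}\\
\PP_{t-1}\,\xi_t^2z_{t,k}^2&\le C\theta_k+6\theta_k\|K^{1/2}\AA_{t-1}\|^2\le C\theta_k\bigl(1+\|\AA_{t-1}-\AA\|^2\bigr).\label{second}
\end{align}
In \eqref{second} we used $\|\AA\|\le C$ and the inequality $\PP U^2U'^2\le3\,\PP U^2\,\PP U'^2$ for centered normal variables $U$ and $U'$. Since $\sum_k\theta_k<\infty$, induction on $t$ using \eqref{second} shows that
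\[
M:=1+\max_{0\le t\le N}\PP\|\AA_t-\AA\|^2
\]
is finite. Expanding the square and applying \eqref{first} and \eqref{second}, we get the scalar recursion
\begin{equation}\label{recursion}
\PP d_{t,k}^2\le(1-2\gamma\theta_k)\,\PP d_{t-1,k}^2+CM\gamma^2\theta_k,\qquad d_{0,k}=-A_k .
\end{equation}

Take $n$ so large that $2\gamma R\le1$. For $t\le N$, by \eqref{tuning} and (K),
\[
\gamma\theta_k\sum_{0\le j<t}(1-2\gamma\theta_k)^j\le\min\{1,N\gamma\theta_k\}\le R\min\{1,(m/k)^\alpha\}.
\]
Comparison with an integral gives
\begin{equation}\label{sum}
\sum_{k\ge1}\min\{1,(m/k)^p\}\le\frac{pm}{p-1}\qquad\text{for }p>1 .
\end{equation}
Iterating \eqref{recursion} and summing over $k$, with $p=\alpha$ in \eqref{sum}, we therefore obtain
\begin{equation}\label{risk}
\PP\|\AA_t-\AA\|^2\le\sum_ke^{-2t\gamma\theta_k}A_k^2+CM\gamma m\qquad\text{for }0\le t\le N .
\end{equation}

We use \eqref{risk} twice. Maximizing over $t$ gives $M\le1+\|\AA\|^2+CM\gamma m$. As $\gamma m\to0$, it follows that $M\le C$ for large $n$.

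Now take $t=N$. We have $N\gamma\theta_k\ge(m/k)^\alpha/R$, and $e^{-2x/R}\le C\min\{1,x^{-2\beta/\alpha}\}$ for $x>0$. Hence
\[
e^{-2N\gamma\theta_k}A_k^2\le C\min\{1,(k/m)^{2\beta}\}\,k^{-2\beta}=C\gamma\min\{1,(m/k)^{2\beta}\}.
\]
By \eqref{sum} with $p=2\beta$, these terms add up to at most $C\gamma m$. Thus $\PP\|\Ahat-\AA\|^2\le C\gamma m\le C\rho_n$.\qed

\subsection{Proof of Lemma \ref{scale}}

The second derivative of $\Phi$ at $w$ in the direction of a unit vector $e$ is
\[
\PP\,\ddot\psi(w_1+w_2\eta)(e_1+e_2\eta)^2 .
\]
This is positive and continuous in $(w,e)$. So $\Phi$ is strictly convex, and by compactness there is a $\kappa>0$ with
\begin{equation}\label{convex}
\bigl(\nabla\Phi(w)-\nabla\Phi(w')\bigr)\cdot(w-w')\ge\kappa|w-w'|^2\qquad\text{for }w,w'\in V .
\end{equation}
Strict convexity shows that $w(T)$ is unique and that $w(\nabla\Phi(v))=v$ for $v\in V$.

For $w=w(T)$ and $w'=w(T')$, the first-order conditions for a maximum over $V$ are
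\[
\bigl(T-\nabla\Phi(w)\bigr)\cdot(w-w')\ge0,\qquad\bigl(T'-\nabla\Phi(w')\bigr)\cdot(w'-w)\ge0 .
\]
Adding them and using \eqref{convex} gives $\kappa|w-w'|^2\le(T-T')\cdot(w-w')$, and so $|w-w'|\le|T-T'|/\kappa$. Finally, $c$ is positive and continuously differentiable, so $1/c$ is bounded and Lipschitz on $V$. It follows that $h$ is bounded and Lipschitz on $\RR^2$.\qed

\end{document}
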